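\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\pd}{\check{\p}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Tang}{\operatorname{Tang}}
\newtheorem{thmm}{Theorem}
\renewcommand{\thethmm}{\Alph{thmm}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{question}[teo]{Question}
\theoremstyle{definition}
\newtheorem{obs}[teo]{Remark}

\title{Contracted hypersurfaces and Galois rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beltr\'an, Falla Luza, Mar\'in and Nicolau state that a dominant rational map $\p^n\dashrightarrow Y$ is Galois if and only if its ramification indices are constant along the fibres. We show that this is false for every $n\ge2$, and we replace it by a necessary and sufficient criterion with a proof of a few lines. The criterion gives the original statement for maps that contract no hypersurface, and for all maps once $Y$ is blown up. We also give a new proof of their theorem that plane foliations of extremal type are Galois, which had been deduced from the false statement.
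\end{abstract}

\maketitle

\section{Introduction}

This article deals with the problem of recognizing a Galois rational map from its ramification. Our aim is to find the correct form of the criterion proposed in \cite{BFMN} and to prove it by elementary means.

Let $f\colon\p^n\dashrightarrow Y$ be a dominant rational map of degree $d$ onto a complex projective manifold of dimension $n$. It is \emph{Galois} if the extension $\C(\p^n)|\C(Y)$ is Galois. Let $\rho\colon N\to Y$ be the normalization of $Y$ in $\C(\p^n)$, and let $\Delta\subset Y$ be its branching hypersurface. The map $f$ is of \emph{regular type} if, over each component of $\Delta$, all the ramification indices of $\rho$ are equal. It is of \emph{extremal type} if they are all equal to $d$. The central result of \cite{BFMN}, namely Theorem~A (Theorem~4.12 in the text), is the assertion
\begin{equation}\tag{$*$}\label{star}
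f \text{ is Galois}\iff f\text{ is of regular type.}
\end{equation}
For $n=1$ this is a lemma of L.~Greenberg, quoted in \cite[\S4.1]{BFMN}.

Assertion \eqref{star} cannot be proved at its stated strength, because it is false (Theorem~\ref{B} below). Its proof in \cite{BFMN} chooses a line of $\p^n$ that avoids $f^{-1}(\Sing\Delta)$, on the grounds that this set has codimension at least two. But $f$ may contract a hypersurface into $\Sing\Delta$.

To state what is true, call a point of $Y$ \emph{free} if, near that point, a loop with one closed lift by $\rho$ has only closed lifts (Definition~\ref{free}). Regular type means exactly that the points outside $\Sing\Delta$ are free.

\begin{thmm}\label{A}
Let $f\colon\p^n\dashrightarrow Y$ be a dominant rational map with $\dim Y=n$.
\begin{enumerate}[(a)]
\item Fix an affine chart $\C^n\subset\p^n$. Then $f$ is Galois if and only if every irreducible hypersurface of $\C^n$ contains a point at which $f$ is defined and whose image is free.
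\item Assertion \eqref{star} holds if $f$ maps no hypersurface into $\Sing\Delta$. In particular it holds if $f$ contracts no hypersurface.
\item There is a birational morphism $\pi\colon Y'\to Y$ from a projective manifold such that $\pi^{-1}\circ f$ contracts no hypersurface. For any such $\pi$, the map $f$ is Galois if and only if $\pi^{-1}\circ f$ is of regular type.
\end{enumerate}
\end{thmm}

The hypothesis in (b) is the one used tacitly in \cite{BFMN}. The argument given there relies on normalized fibred products, Var\v cenko's equisingularity theorem and the Lefschetz theorem of Hamm and L\^e. Our proof of (a) and (b) uses only that $\C^n$ is simply connected. We claim no novelty for its mechanism, which is that of Greenberg's lemma and is the topological form of Abhyankar's lemma \cite[Exp.~X]{SGA}. What has to be noticed is that the mechanism must be applied to the hypersurfaces of the source, and not to those of the target.

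\begin{thmm}\label{B}
For every $n\ge2$, the degree $4$ map $f\colon\p^n\dashrightarrow\p^n$ given by
\[
f(x_1,\dots,x_{n-1},z)=\Big(x_1,\dots,x_{n-1},\;x_1^2+\frac1{z^4-2z^2}\Big)
\]
is of regular type and is not Galois. There is also a degree $6$ map $\p^2\dashrightarrow\p^2$ that is of extremal type and is not Galois.
\end{thmm}

The second example contradicts \cite[Corollary~4.13]{BFMN}.

\medskip

In Section~\ref{S4} we turn to the application for which \eqref{star} was intended. A foliation $\F$ of degree $d\ge1$ on $\p^2$ is called Galois if its Gauss map $\G\colon\p^2\dashrightarrow\pd^2$ is Galois. The study of the deck transformations of $\G$ was started by Cerveau and D\'eserti \cite{CD}. Following \cite{BFMN}, for $\varrho>1$ we write $\I^\varrho$ for the curve of transverse inflection points of order $\varrho$. We write $\Sigma$ for the singular set of $\F$, $\Sigma^{\rm ram}$ for the singularities over which $\G$ ramifies, and $\Sigma^\varrho$ for those over which it always does so with index $\varrho$. Precise definitions are in Subsection~\ref{S41}.

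\begin{thmm}\label{C}
A foliation $\F$ on $\p^2$ is Galois if and only if the following two conditions hold:
\begin{enumerate}[(i)]
\item for a general point $\check\ell$ of each component of $\Delta$ there is $\varrho>1$ such that $\Tang(\F,\ell)\subset(\I^\varrho\setminus\Sigma)\cup\Sigma^\varrho$;
\item with at most one exception, every invariant line $L$ with $\check L\in\Sing\Delta$ gives a free point $\check L$.
\end{enumerate}
\end{thmm}

According to \cite[Theorems~D and~7.8]{BFMN}, condition (i) alone is sufficient. The proof depends on \eqref{star}, and we have neither proved nor disproved this claim in general. On the other hand, we recover Theorem~E and Corollary~F of \cite{BFMN} in full.

\begin{thmm}\label{D}
For a foliation $\F$ of degree $d$ on $\p^2$, each of the following properties implies the next one:
\begin{enumerate}[(1)]
\item $\I^\varrho=\emptyset$ for $\varrho\ne d$, and $\Sigma^{\rm ram}=\Sigma^d$;
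\item $\F$ is Galois;
\item $\I^\varrho=\emptyset$ for $\varrho\nmid d$, and $\Sigma^{\rm ram}=\bigcup_{1<\varrho\mid d}\Sigma^\varrho$.
\end{enumerate}
If $d$ is prime, then $\F$ is Galois if and only if $\G$ is of extremal type.
\end{thmm}

In view of Theorem~\ref{B}, the implication $(1)\Rightarrow(2)$ requires an argument specific to Gauss maps. Ours uses the classical Hessian of a binary form, which forces $\deg\Delta\le4$.

No result of \cite{BFMN} is used in the proofs. All references to that article are to its arXiv version of March 2015.

\section{Branched coverings}

In this section we fix the notation and collect the two elementary lemmas on which Theorem~\ref{A} rests.

\subsection{Meridians and monodromy}

Let $S$ be a proper Zariski closed subset of a manifold, and let $E\subset S$ be an irreducible hypersurface. Take a small disc transverse to $E$ at a smooth point of $S$. Its boundary, joined to the base point by a path in the complement of $S$, is a \emph{meridian} of $E$. All the meridians of $E$ are conjugate, because the points of $E$ that are smooth on $S$ form a connected set.

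\begin{lema}\label{mer}
If $M$ is $\C^n$ or $\p^n$, then $\pi_1(M\setminus S)$ is generated by meridians.
\end{lema}

\begin{proof}
A loop in $M\setminus S$ bounds a disc in $M$. A disc in general position misses $\Sing S$ and the components of $S$ of codimension $\ge2$, and it crosses the rest of $S$ transversely at finitely many points. So the loop is a product of meridians and their inverses.
\end{proof}

Let $f$, $\rho$ and $\Delta$ be as in the introduction. Over $Y\setminus\Delta$ the map $\rho$ is a connected covering with $d$ sheets. We use two standard facts about it.
\begin{itemize}
\item Its monodromy group is, as a permutation group, the Galois group of the normal closure of $\C(\p^n)|\C(Y)$ (see \cite[\S I]{Har}). So $f$ is Galois if and only if this covering is Galois, and the same holds for its restriction to any non-empty Zariski open set.
\item The ramification indices over a component of $\Delta$ are the lengths of the cycles of the permutation induced by a meridian.
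\end{itemize}

Fix an affine chart $\C^n\subset\p^n$. The birational map $N\dashrightarrow\C^n$ is an open embedding outside a proper Zariski closed subset of $N$. Removing from $Y\setminus\Delta$ the image of this subset, we obtain Zariski open sets $V\subset Y\setminus\Delta$ and $U\subset\C^n$ such that
\begin{equation}\label{UV}
f\colon U\to V\quad\text{is identified with}\quad\rho\colon\rho^{-1}(V)\to V.
\end{equation}

\subsection{Free points}

\begin{defin}\label{free}
A point of $Y$ is \emph{free} if it has a euclidean neighbourhood $W$ with the following property: if one lift to $N$ of a loop in $W\setminus\Delta$ is closed, then all its lifts are closed.
\end{defin}

The set of free points is open and contains $Y\setminus\Delta$.

\begin{lema}\label{fr}
\begin{enumerate}[(a)]
\item The map $f$ is of regular type if and only if all the smooth points of $\Delta$ are free.
\item If $f$ is of extremal type, the normal crossing points of $\Delta$ are free.
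\item If $f$ is Galois, every point is free. In particular $f$ is of regular type.
\end{enumerate}
\end{lema}

\begin{proof}
(a) For a small ball $W$ around a smooth point of $\Delta$, the group $\pi_1(W\setminus\Delta)$ is generated by a meridian, which acts by a permutation $\sigma$. The cycles of $\sigma$ have equal lengths if and only if every power of $\sigma$ with a fixed point is the identity.

(b) Here $\pi_1(W\setminus\Delta)$ is abelian. It acts transitively on the fibre, because a meridian acts as a $d$-cycle. In a transitive abelian permutation group only the identity has a fixed point.

(c) The Galois group acts on $N$ and permutes the lifts of any loop transitively.
\end{proof}

\section{Rational maps of regular type}

We first prove the criterion, and then show that the contracted hypersurfaces cannot be left out of it.

\subsection{The criterion}

\begin{proof}[Proof of Theorem~\ref{A}]
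(a) The condition is necessary by Lemma~\ref{fr}(c), since $f$ is defined outside a set of codimension $\ge2$.

Conversely, assume that it holds. Take $U$ and $V$ as in \eqref{UV}, and let $E$ be an irreducible hypersurface contained in $S=\C^n\setminus U$. Freeness is an open condition, so there is a point $p\in E$, smooth on $S$, such that $f(p)$ is defined and free. Let $\gamma$ bound a small disc transverse to $E$ at $p$. The loop $f\circ\gamma$ stays near $f(p)$ and has a closed lift, namely $\gamma$. Hence all its lifts are closed.

Thus every meridian lies in the kernel of the composition
\[
\pi_1(U)\xrightarrow{\ f_*\ }\pi_1(V)\xrightarrow{\ \mu\ }\mathfrak S_d,
\]
where $\mu$ is the monodromy. By Lemma~\ref{mer} this composition is trivial. So $f_*\pi_1(U)$, which is the stabilizer of a point of the fibre, equals the normal subgroup $\ker\mu$. Therefore $f$ is Galois.

(b) Galois maps are of regular type by Lemma~\ref{fr}(c). Conversely, let $f$ be of regular type. By hypothesis every hypersurface has a point mapped outside $\Sing\Delta$. Its image is free by Lemma~\ref{fr}(a), and (a) applies.

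(c) Only finitely many hypersurfaces $E$ are contracted, since they lie outside $U$. For each of them, the residue field $\C(E)$ of the valuation $\operatorname{ord}_E$ is a finite extension of the residue field of its restriction to $\C(Y)$. So there are $h_1,\dots,h_{n-1}\in\C(Y)$ such that the $h_i\circ f$ restrict to algebraically independent functions on $E$.

By Hironaka's theorem on the elimination of indeterminacies \cite{Hir}, there is a birational morphism $\pi\colon Y'\to Y$ from a projective manifold on which all these functions become morphisms to $\p^1$. The image of each $E$ in $Y'$ then dominates $(\p^1)^{n-1}$, so it is a hypersurface. The hypersurfaces not contracted by $f$ are not contracted by $\pi^{-1}\circ f$ either.

The last assertion follows from (b), because $f$ and $\pi^{-1}\circ f$ define the same field extension.
\end{proof}

\subsection{Two counterexamples}

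We use the familiar fact that the multiple fibres of a pencil absorb ramification (cf.~\cite{AC}). Let $t_1,\dots,t_{n-1},h$ generate the field $\C(\p^n)$ and let $R\in\C(z)$ be non-constant. Define a map $f$, from the space with affine coordinates $(t_1,\dots,t_{n-1},z)$ to $\p^n$, by
\begin{equation}\label{pull}
t_i\circ f=t_i,\qquad h\circ f=R(z).
\end{equation}
Denote by $\sigma_c$ the monodromy of $R\colon\p^1\to\p^1$ around $c\in\p^1$.

\begin{lema}\label{pencil}
The map $f$ has the same degree as $R$, and it is Galois if and only if $R$ is. A meridian of an irreducible hypersurface $E$ of the target acts as a conjugate of $\sigma_c^k$ if $E$ is a component of multiplicity $k$ of the fibre $h^{-1}(c)$. It acts trivially if $h$ is not constant on $E$.
\end{lema}

\begin{proof}
The field extension defined by $f$ is obtained from $\C(z)|\C(R(z))$ by adjoining the indeterminates $t_i$. This gives the first assertion. Over a Zariski open set, $f$ is the pull-back of the covering $R$ by $h$. Take a small loop around a general point of $E$. In the first case $h$ maps it to a small loop turning $k$ times around $c$. In the second case $h$ maps it into a disc without critical values of $R$.
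\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
\emph{First example.} Let $[x_1:\dots:x_{n-1}:y:w]$ be homogeneous coordinates on the target. The map in the statement is \eqref{pull} with
\[
t_i=\frac{x_i}{w},\qquad h=\frac{w^2}{yw-x_1^2},\qquad R=z^4-2z^2.
\]
The critical values of $R$ and the corresponding fibres of $h$ are as follows.
\[
\begin{array}{c|c|c|c}
c&\text{cycles of }\sigma_c&h^{-1}(c)&\text{multiplicity}\\ \hline
\infty&(4)&yw-x_1^2=0&1\\
-1&(2,2)&yw-x_1^2+w^2=0&1\\
0&(2,1,1)&w=0&2
\end{array}
\]
Since $\sigma_0^2=1$, Lemma~\ref{pencil} shows that $\Delta$ is the union of the two quadrics, with indices $(4)$ and $(2,2)$. So $f$ is of regular type. It is not Galois: the conjugates of $z$ are $\pm z$ and $\pm\sqrt{2-z^2}$, and $2-z^2$ is not a square in $\C(x_1,\dots,x_{n-1},z)$.

\emph{Second example.} We use Yoshihara's quintic and its pencil \cite{Yos,Kas}. On $\p^2$ put
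\[
F_2=yw-x^2,\qquad F_3=xF_2-y^3,\qquad F_5=wF_2^2-2xy^2F_2+y^5,
\]
so that $yF_5=F_2^3+F_3^2$. The pair $(F_5,F_3)$ is an isomorphism from $\{F_2=1,\ F_5\ne0\}\subset\C^3$ onto $\C^*\times\C$, with inverse
\[
y=(1+F_3^2)/F_5,\qquad x=F_3+y^3,\qquad w=F_5+2xy^2-y^5.
\]
Dividing by $\pm1$, we see that $h=F_5^2/F_2^5$ and $t_1=F_2F_3/F_5$ identify $\p^2\setminus\{F_2F_5=0\}$ with $\C^*\times\C$. As $F_2\nmid F_5$, the zeros of $h$ have even multiplicity, its pole has multiplicity $5$, and $h^{-1}(1)$ is reduced and irreducible.

Now take
\[
R=1+\frac{5^5}{z^5(z-6)}.
\]
Its critical points are $z=5,0,\infty$, with values $0,\infty,1$. Here $\sigma_0$ is a transposition, $\sigma_\infty$ is a $5$-cycle and $\sigma_1$ is a $6$-cycle. By Lemma~\ref{pencil}, the map \eqref{pull} has degree $6$ and branches only along $h^{-1}(1)$, with index $6$. It is not Galois, because $R$ is not of regular type.
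\end{proof}

\begin{obs}
In the first example the conjugate $\sqrt{2-z^2}$ branches along the hyperplanes $z=\pm\sqrt2$. Both are contracted to the point $q=[0:\dots:0:1:0]\in\Sing\Delta$.

Imposing constant local degree on the fibres over $\Sing\Delta$ as well would not save \eqref{star}. Indeed, for $n=2$ the only singular point of $\Delta$ is $q$, and $\rho^{-1}(q)$ is a single point because the local monodromy contains a $4$-cycle.
\end{obs}

\section{Galois foliations on the projective plane}\label{S4}

In this section we apply Theorem~\ref{A} to the Gauss map $\G$ of a foliation $\F$ of degree $d\ge1$. We write $\check\ell\in\pd^2$ for the point dual to a line $\ell$, and $\check s\subset\pd^2$ for the line dual to a point $s$.

\subsection{Geometric characterization}\label{S41}

In an affine chart let $\F$ be defined by $X=A\partial_x+B\partial_y$, with $A,B\in\C[x,y]$ coprime. Write lines as $y=mx+b$, so that $\G$ is given by $m=B/A$ and $b=y-mx$. Put
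\[
Q=B-mA\in\C[x,y,m]=\C[x,m,b].
\]
Let $D$ be the derivation along lines. It is $\partial_x+m\partial_y$ in the variables $(x,y,m)$, and it is $\partial_x$ in the variables $(x,m,b)$.

For fixed $\check\ell=(m,b)$, regard $Q$ as a binary form of degree $d$ on $\ell$. Its zero set is $\Tang(\F,\ell)$, the set of points of $\ell$ where $\F$ is singular or tangent to $\ell$. The polynomial $Q$ is irreducible, and $\{Q=0\}$ is the closed graph of $\G$. So $Q$ is, up to a factor, the minimal polynomial of $x$ over $K=\C(m,b)$, and $\C(x,y)=K(x)$.

Since $db=dy-m\,dx-x\,dm$, we have
\begin{equation}\label{jac}
\G^*(dm\wedge db)=\frac{DQ}{A}\Big|_{m=B/A}dx\wedge dy=\frac{A\,X(B)-B\,X(A)}{A^3}\,dx\wedge dy.
\end{equation}
The last numerator is the equation of the inflection divisor of $\F$.

A point lies on its own tangent line. Hence the curves contracted by $\G$ are exactly the invariant lines, and an invariant line $L$ is mapped to $\check L$. By \eqref{jac}, any other curve has multiplicity $\varrho-1$ in the inflection divisor if and only if $\G$ has ramification index $\varrho$ along it. For $\varrho>1$, the union of these curves is $\I^\varrho$.

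The remaining curves of $N$ are the non-contracted exceptional curves that appear when $\G$ is resolved by blowing up $\Sigma$. Those lying over $s\in\Sigma$ are mapped onto $\check s$, and there is at least one of them, because $s\in\Tang(\F,\ell)$ for every $\ell\ni s$. By definition, $s\in\Sigma^{\rm ram}$ if one of them is ramified, and $s\in\Sigma^\varrho$ if all of them have index $\varrho>1$.

\begin{proof}[Proof of Theorem~\ref{C}]
Let $\check\ell$ be a general point of a component $\Gamma$ of $\Delta$. Then $\Tang(\F,\ell)$ is the image in $\p^2$ of the fibre over $\check\ell$ of the resolved Gauss map. It consists of general points of the curves of $\p^2$ that dominate $\Gamma$, together with $s$ if $\Gamma=\check s$ for some $s\in\Sigma$. So (i) says precisely that $\G$ is of regular type. Both conditions are therefore necessary, by Lemma~\ref{fr}(c).

Conversely, assume (i) and (ii), and place the exceptional line of (ii), if there is one, at infinity. The general point of any other curve is mapped either outside $\Sing\Delta$ or to a point that is free by (ii). We conclude by Lemma~\ref{fr}(a) and Theorem~\ref{A}(a).
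\end{proof}

\begin{obs}
In \cite[Theorem~D]{BFMN} the inclusion in (i) is required for every line with fewer than $d$ tangency points. In that form it is not a necessary condition. For $x^d\partial_x+y^d\partial_y$ with $d\ge2$, put $t=y/x$. Then $m=t^d$ and $b=x(t-t^d)$, so the foliation is Galois and $\G$ is unramified along the exceptional curve $x=0$. Thus the origin is not in $\Sigma^{\rm ram}$, although it is the only tangency point of a general line through it. The restriction to $\Delta$ made in (i) is the one found in \cite[Theorem~7.8]{BFMN}.
\end{obs}

\subsection{Foliations of extremal type}

We begin with the case in which Theorem~\ref{C} applies directly.

\begin{lema}\label{small}
Assume that $\G$ is of extremal type. If $\deg\Delta\le3$, or if $\Delta$ is a union of four lines, then $\F$ is Galois.
\end{lema}

\begin{proof}
Nodes of $\Delta$ are free by Lemma~\ref{fr}(b). By Theorem~\ref{C}, it suffices to check that at most one singular point of $\Delta$ is not a node. This is clear in degree $\le2$. A reduced cubic with two singular points contains the line joining them, and the residual conic crosses that line transversely at both points, so both are nodes. Finally, an arrangement with two points of multiplicity $\ge3$ has at least five lines.
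\end{proof}

\begin{prop}\label{ext}
If $\G$ is of extremal type, then $\F$ is Galois.
\end{prop}

\begin{proof}
Extensions of degree $\le2$ are Galois, so we assume $d\ge3$. Choose the coordinates so that the line at infinity is not contained in $\I^d$ and the pencil of vertical lines is not a component of $\Delta$. Then $\Delta$ has a reduced equation $\delta(m,b)$ of degree $k=\deg\Delta$.

\emph{Step 1: $k\le4$.} Consider the Hessian
\[
H=d\,Q\,D^2Q-(d-1)(DQ)^2.
\]
It is not zero, since it does not vanish at a simple root of $Q$. For a general point $(m,b)$ of a component of $\Delta$ there is a single tangency point. So $Q$ is then the $d$-th power of a polynomial of degree $\le1$ in $x$, and $H$ vanishes identically in $x$. Hence $\delta$ divides $H$ in $\C[x,m,b]$.

Now use the variables $(x,y,m)$. The polynomials $Q$, $DQ$ and $D^2Q$ have degrees at most $1$, $2$ and $3$ in $m$, so $\deg_mH\le4$. On the other hand, $\delta(m,y-mx)$ has degree $k$ in $m$: its leading coefficient is $\delta_k(1,-x)\ne0$, where $\delta_k$ is the top homogeneous part of $\delta$. Thus $k\le4$.

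By Lemma~\ref{small} we may assume that $k=4$. Then
\begin{equation}\label{HF}
H=\delta\cdot F\qquad\text{with }F\in\C[x,y].
\end{equation}
If $\I^d=\emptyset$, every component of $\Delta$ is a line $\check s$ and Lemma~\ref{small} applies again. So we may fix an irreducible component $C$ of $\I^d$.

\emph{Step 2: $Q$ is a difference of two $d$-th powers.} Since $\G(C)$ is a component of $\Delta$, our choice of coordinates gives $A\not\equiv0$ on $C$. Substituting $m=B/A$ in \eqref{HF} yields
\[
-(d-1)\,(DQ)^2\big|_{m=B/A}=(\delta\circ\G)\cdot F.
\]
Along $C$, the left side vanishes to order $2(d-1)$ by \eqref{jac}, and $\delta\circ\G$ vanishes to order $d$. So $F$ vanishes to order $d-2$ along $C$.

From now on regard $Q$ and $H$ as elements of $K[x]$. Let $\xi\in\overline K$ be the abscissa of a point where the generic line meets $C$. Then $H$ vanishes to order at least $d-2$ at $\xi$. Moreover $Q(\xi)\neq0$, because a general line has no tangency point on $C$.

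Put $t=x-\xi$ and write $Q=Q(\xi)\,u^d$, with $u\in\overline K[[t]]$ and $u(0)=1$. Differentiating gives
\[
H=d^2\,Q(\xi)^2\,u^{2d-1}\,u''.
\]
Hence $u=1+at+O(t^d)$ for some $a\in\overline K$. As $\deg Q=d$, it follows that $Q=Q(\xi)(1+at)^d+ct^d$, and $c\ne0$ because the roots of $Q$ are simple. Therefore
\[
Q=\lambda_1^d-\lambda_2^d,
\]
where $\lambda_1,\lambda_2\in\overline K[x]$ are linearly independent and of degree $\le1$.

\emph{Step 3: the Galois group is cyclic.} From the last formula we compute
\[
H=-d^2(d-1)\,(\lambda_1'\lambda_2-\lambda_1\lambda_2')^2\,(\lambda_1\lambda_2)^{d-2},
\]
where $\lambda_1'\lambda_2-\lambda_1\lambda_2'$ is a non-zero element of $\overline K$. Since $H\in K[x]$ and $d\ge3$, every $\sigma\in\operatorname{Gal}(\overline K|K)$ preserves the pair of zeros of $\lambda_1$ and $\lambda_2$ in $\p^1(\overline K)$. So $\sigma$ transforms $\varphi=\lambda_1/\lambda_2$ into $\varphi^\sigma=\varepsilon\varphi^{\pm1}$ for some $\varepsilon\in\overline K^*$.

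Label the roots of $Q$ as $x_j$, $j\in\Z/d\Z$, so that $\varphi(x_j)=\zeta^j$ with $\zeta=e^{2\pi i/d}$. Applying $\sigma$ gives $\varepsilon\,\varphi(\sigma x_j)^{\pm1}=\zeta^j$. Thus $\sigma$ acts on the labels by $j\mapsto\pm j+j_0$ for some $j_0$, and the Galois group of $Q$ is contained in the dihedral group of order $2d$.

This Galois group is the monodromy group of $\G$. By Lemma~\ref{mer} it is generated by the images of the meridians of $\Delta$, which are $d$-cycles. A reflection has order $2<d$, so these generators are rotations. The group is therefore cyclic of order $d$, and $\F$ is Galois.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Property (1) says that every ramified curve of $N$ has index $d$, that is, that $\G$ is of extremal type. So $(1)\Rightarrow(2)$ is Proposition~\ref{ext}.

If $\F$ is Galois, then $\G$ is of regular type. The indices over each component of $\Delta$ are then equal and add up to $d$, so they divide $d$. Since all the non-contracted exceptional curves over $s\in\Sigma$ dominate $\check s$, they have the same index. This gives (3). If $d$ is prime, the common index over each component of $\Delta$ must be $d$, and $\G$ is of extremal type.
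\end{proof}

We close with the part of \cite[Theorem~D]{BFMN} that remains unsettled.

\begin{question}
Can condition (ii) be removed from Theorem~\ref{C}? In other words, is every foliation on $\p^2$ whose Gauss map is of regular type Galois?
\end{question}

By Theorems~\ref{C} and~\ref{D}, a counterexample would have composite degree and at least two invariant lines dual to singular points of $\Delta$.

\end{document}
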